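# Weak convergence of adaptive Markov chain Monte Carlo without containment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convergence theory for adaptive Markov chain Monte Carlo usually rests on diminishing adaptation and containment. This article removes containment for weakly continuous families of kernels. Suppose each fixed kernel converges, the parameter increments vanish, and a mild support condition holds. Then the asymptotic error is at most the mass that escapes from compact sets, with equality in Euclidean space when the parameters are tight. For arbitrary kernels and Wasserstein distances, both hypotheses of the Brown–Rosenthal theorem are weakened, and the new containment condition is necessary and sufficient for convergence conditional on the distant past. We also obtain a weak law of large numbers and the sharp convergence rate under simultaneous contraction. Applications include Gibbs samplers that learn their directions.

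## 1 Introduction

Adaptive Markov chain Monte Carlo (MCMC) tunes a Markov kernel from its own output while the simulation runs (Haario et al., 2001). The resulting process is not Markov, and it may miss its target even when every kernel it uses converges. Roberts and Rosenthal (2007) proved convergence in total variation under two conditions. Diminishing adaptation requires successive kernels to become close. Containment requires the mixing times of the visited kernels to be bounded in probability, and is usually the harder one to check.

Much later work concerns containment. Fort et al. (2011) relaxed it to a condition in expectation. Łatuszyński and Rosenthal (2014) showed that, under diminishing adaptation, it fails exactly when the convergence time of the adaptive process is unbounded in probability. Craiu et al. (2015) and Rosenthal and Yang (2018) derived it from boundedness in probability for kernels with regular densities. Most recently, Chotard (2026) proved convergence when the states and parameters are tight. His kernels have continuous densities, together with atoms whose locations do not depend on the parameter. All of these results are in total variation, and the derivations of containment use the fact that this distance to the target decreases along a Markov chain.

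Weak convergence has no such monotonicity, but it is needed when the kernels are mutually singular. Brown and Rosenthal (2024a), cited below as BR, gave a general theorem under weak forms of containment and diminishing adaptation. Other results in Wasserstein distances use contraction assumptions (Pillai and Smith, 2013; Hofstadler et al., 2026; Hofstadler and Rudolf, 2026).

This article improves the main theorem of BR in two ways. Theorem 6 assumes less, concludes more, and holds in every Wasserstein distance, bounded or not. Theorem 9 drops containment altogether for weakly continuous kernels. In Euclidean space with tight parameters, it gives the identity

$$
\limsup_{t\to\infty}W_{|\cdot|\wedge1}\big(\mathcal L(X_t),\pi\big)=\lim_{R\to\infty}\limsup_{t\to\infty}\mathbb P(|X_t|>R).
$$

Escape to infinity is therefore the only way such an algorithm can fail. No density, drift, contraction or uniformity in the parameter is assumed.

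Sections 2 and 3 give the background. Section 4 presents motivating examples, one of which shows that the order of two limits in BR must be corrected. Section 5 proves the main results, and Section 6 derives a law of large numbers. Section 7 gives applications. Section 8 treats drift conditions and convergence rates, and Section 9 discusses limitations.

## 2 Background: adaptive processes

Let $(\mathcal X,d)$ and $(\mathcal Y,d_{\mathcal Y})$ be complete separable metric spaces, and let $\pi$ be a Borel probability measure on $\mathcal X$. Let $(P_\gamma)_{\gamma\in\mathcal Y}$ be Markov kernels on $\mathcal X$, jointly Borel in $(\gamma,x)$. An *adaptive process* is a process $(\Gamma_t,X_t)_{t\ge0}$, with natural filtration $(\mathcal H_t)$, such that

$$
\mathbb P(X_{t+1}\in\cdot\mid\mathcal H_t,\Gamma_{t+1})=P_{\Gamma_{t+1}}(X_t,\cdot).\tag{1}
$$

The initial law and the rule for choosing $\Gamma_{t+1}$ are arbitrary.

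We write $\mathcal L(X_t)$ for the law of $X_t$ and $\mathcal L(X_t\mid\mathcal H_s)$ for its conditional law. For a random probability measure $\nu$, the measure $\mathbb E[\nu\mid\mathcal G]$ is the mean of $\nu$ under its regular conditional distribution. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$, and $|\cdot|$ is a Euclidean or Hilbert norm.

## 3 Background: Wasserstein distances

For a lower semicontinuous metric $\rho$ on $\mathcal X$ and $p\ge1$, let

$$
W_{\rho,p}(\mu,\nu)=\Big(\inf_\xi\int\rho^p\,d\xi\Big)^{1/p}\in[0,\infty],
$$

where $\xi$ ranges over the couplings of $\mu$ and $\nu$. Put $W_\rho=W_{\rho,1}$. The infimum is attained and the triangle inequality holds. The distance $W_{d\wedge1}$ metrizes weak convergence, and the discrete metric gives total variation.

By Kantorovich duality (Villani, 2003, Theorem 1.3), $W_{\rho,p}^p(\mu,\nu)$ is the supremum of $\mu(\varphi)+\nu(\psi)$ over bounded continuous $\varphi,\psi$ with $\varphi(x)+\psi(y)\le\rho(x,y)^p$. Hence $W_{\rho,p}$ is weakly lower semicontinuous, and so Borel. It also follows that random probability measures satisfy the convexity inequality

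$$
W_{\rho,p}^p\big(\mathbb E[\mu\mid\mathcal G],\mathbb E[\nu\mid\mathcal G]\big)\le\mathbb E\big[W_{\rho,p}^p(\mu,\nu)\mid\mathcal G\big].\tag{2}
$$

We now recall the hypotheses of BR. *Weak containment* requires that, for every $\epsilon>0$, the sequence

$$
M_{\epsilon,t}=\inf\{N:W_{\rho\wedge1}(P^n_{\Gamma_t}(X_t,\cdot),\pi)\le\epsilon\text{ for all }n\ge N\}\tag{3}
$$

is bounded in probability. For a lower semicontinuous metric $\tilde\rho$ with $\tilde\rho\wedge1\ge\rho\wedge1$, put

$$
D_{t,\delta}=\sup_{\tilde\rho(x,y)\le\delta}W_{\tilde\rho\wedge1}\big(P_{\Gamma_{t+1}}(x,\cdot),P_{\Gamma_t}(y,\cdot)\big),
$$

which is assumed measurable. As printed in the arXiv version, *weak diminishing adaptation* sends $\delta\downarrow0$ first, and then asks that the limit vanish in probability as $t\to\infty$. The proof of BR's Lemma 8, however, selects one $\delta$ for all large $t$. It therefore uses

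$$
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\mathbb E D_{t,\delta}=0.\tag{4}
$$

BR's Theorem 6 concludes that $W_{\rho\wedge1}(\mathcal L(X_t),\pi)\to0$. We read that theorem with hypothesis (4), since it is false with the other order of limits.

## 4 Motivating examples

**Example 1** (The order of limits). Let $\mathcal X=[-1,1]^2\times[0,1]$, let $\rho=\tilde\rho$ be the Euclidean distance, and let $\psi(s)=(s\vee0)\wedge1$. For $0<|\gamma|\le1$, let $P_\gamma(x,\cdot)=\delta_{T_\gamma x}$, where

$$
T_\gamma(u,v,w)=\big(\gamma w,\ u,\ \psi(-uv/\gamma^2)\big).
$$

Along any orbit of $T_\gamma$ we have $uv\ge0$ from step 2 on, so $w=0$ from step 3 on. Thus $T_\gamma^5\equiv0$. The measure $\pi=\delta_0$ is invariant, and (3) holds with $M_{\epsilon,t}\le5$.

Take $\Gamma_t=(-1)^t/(t+2)$, and give the set of these values the discrete metric. Each $T_\gamma$ is Lipschitz, so

$$
\lim_{\delta\downarrow0}D_{t,\delta}\le\sup_x|T_{\Gamma_{t+1}}x-T_{\Gamma_t}x|\le|\Gamma_{t+1}-\Gamma_t|+1-\Gamma_{t+1}^2/\Gamma_t^2\to0.
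$$

Yet if $X_0=(1/2,-1,1)$, induction gives $X_t=(\Gamma_t,\Gamma_{t-1},1)$ for $t\ge1$. This does not tend to $0$.

The corrected condition (4) is restrictive because it takes a supremum over the whole space.

**Example 2** (Auto-regressive process). Let $\pi$ be a centered Gaussian measure on a separable Hilbert space, and let $\xi\sim\pi$. For $0\le\gamma\le\gamma^*<1$, let $P_\gamma(x,\cdot)$ be the law of $\gamma x+\sqrt{1-\gamma^2}\,\xi$. If $\gamma'\ne\gamma$, then $W_{|\cdot|\wedge1}(P_{\gamma'}(x,\cdot),P_\gamma(x,\cdot))\to1$ as $|x|\to\infty$. So, with $\rho$ the norm distance, (4) fails unless $\mathbb P(\Gamma_{t+1}\ne\Gamma_t)\to0$.

Mutually singular kernels also arise in ordinary finite-dimensional algorithms.

**Example 3** (Gibbs sampler with learned directions). Let $\pi$ have a positive density $f$ on $\mathbb R^q$, where $q\ge2$. For an invertible matrix $\gamma$ with columns $\gamma_1,\dots,\gamma_q$, set

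$$
P_\gamma\varphi(x)=\frac1q\sum_{i=1}^q\frac{\int\varphi(x+z\gamma_i)f(x+z\gamma_i)\,dz}{\int f(x+z\gamma_i)\,dz}.
$$

For instance, $\Gamma_t$ may estimate a square root of the covariance of $\pi$. If no column of $\gamma'$ is parallel to a column of $\gamma$, then $P_{\gamma'}(x,\cdot)$ and $P_\gamma(x,\cdot)$ are at total variation distance $1$. Diminishing adaptation in total variation therefore fails if the directions keep turning, however slowly.

## 5 Main results

Fix $W=W_{\rho,p}$. For $1\le n\le t$, define

$$
a_n(t)=\big\|W(\mathcal L(X_t\mid\mathcal H_{t-n}),\pi)\big\|_p.
$$

By (2), $a_n(t)$ is nonincreasing in $n$ and is at least $W(\mathcal L(X_t),\pi)$. The *conditional error*

$$
\mathcal E=\lim_{n\to\infty}\limsup_{t\to\infty}a_n(t)
$$

therefore exists, and it bounds $\limsup_tW(\mathcal L(X_t),\pi)$. The statement $\mathcal E=0$ says that $X_t$ converges to $\pi$ even conditionally on its distant past. Also define

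$$
\Delta_t^{(n)}=W\big(P^n_{\Gamma_{t+1}}(X_t,\cdot),P^n_{\Gamma_t}(X_t,\cdot)\big),\qquad c_n=\limsup_{t\to\infty}\big\|W(P^n_{\Gamma_t}(X_t,\cdot),\pi)\big\|_p.
$$

**Assumption 4.**

1. (Local diminishing adaptation) For every $n\ge1$, $\|\Delta_t^{(n)}\|_p\to0$ as $t\to\infty$.
2. (Averaged containment) $\inf_nc_n=0$.

The first condition compares kernels only at the current state. The second is a Wasserstein version, with fixed horizons, of condition A2(a) of Fort et al. (2011).

**Proposition 5.** *For $W=W_{\rho\wedge1}$, condition (3) implies averaged containment, and (4) implies local diminishing adaptation.*

*Proof.* Choose $N$ with $\sup_t\mathbb P(M_{\epsilon,t}>N)\le\epsilon$. Then $c_N\le2\epsilon$, which proves the first claim.

Let $\tilde\Delta_t^{(n)}\ge\Delta_t^{(n)}$ be defined with $\tilde\rho$ in place of $\rho$, and put $\tilde\Delta_t^{(0)}=0$. Take an optimal coupling of the two $n$-step laws and apply (2) to one more step. For $\delta\in(0,1)$, the coupling gives $\{\tilde\rho>\delta\}$ mass at most $\tilde\Delta_t^{(n)}/\delta$. Hence

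$$
\tilde\Delta_t^{(n+1)}\le D_{t,\delta}+\tilde\Delta_t^{(n)}/\delta.
$$

Take expectations, let $t\to\infty$, and then let $\delta\downarrow0$. Induction on $n$ finishes the proof. ∎

The next theorem thus contains the corrected theorem of BR. Section 7.1 shows that the inclusion is strict.

**Theorem 6.** *Under local diminishing adaptation, $\limsup_ta_n(t)=c_n$ for every $n$, and*

$$
\limsup_{t\to\infty}W(\mathcal L(X_t),\pi)\le\mathcal E=\inf_nc_n.
$$

*In particular, averaged containment is necessary and sufficient for $\mathcal E=0$.*

The necessity statement is analogous to Theorem 3.3 of Łatuszyński and Rosenthal (2014) in total variation. Our proof replaces the coupling of BR by a telescoping sum, a standard device. Updating the parameter at each term is what avoids any continuity in $x$.

**Lemma 7.** *For every adaptive process, $s\ge0$, $n\ge1$ and $A\in\mathcal H_s$,*

$$
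\big\|1_A\,W\big(\mathcal L(X_{s+n}\mid\mathcal H_s),P^n_{\Gamma_s}(X_s,\cdot)\big)\big\|_p\le\sum_{k=0}^{n-1}\big\|1_A\,\Delta_{s+k}^{(n-k)}\big\|_p.
$$

*Proof.* For $0\le k\le n$, let

$$
\nu_k=\mathbb E\big[P^{n-k}_{\Gamma_{s+k}}(X_{s+k},\cdot)\mid\mathcal H_s\big].
$$

Then $\nu_0=P^n_{\Gamma_s}(X_s,\cdot)$ and $\nu_n=\mathcal L(X_{s+n}\mid\mathcal H_s)$. Conditioning first on $(\mathcal H_{s+k},\Gamma_{s+k+1})$ and using (1) gives

$$
\nu_{k+1}=\mathbb E\big[P^{n-k}_{\Gamma_{s+k+1}}(X_{s+k},\cdot)\mid\mathcal H_s\big].
$$

By (2), $W^p(\nu_{k+1},\nu_k)\le\mathbb E[(\Delta_{s+k}^{(n-k)})^p\mid\mathcal H_s]$. Multiply by $1_A$ and take expectations. The triangle and Minkowski inequalities then give the result. ∎

*Proof of Theorem 6.* Apply Lemma 7 with $A$ the whole sample space and $s=t-n$. For fixed $n$, its right side tends to zero. By the triangle inequality, $a_n(t)$ and $\|W(P^n_{\Gamma_{t-n}}(X_{t-n},\cdot),\pi)\|_p$ have the same upper limit. Since $a_n(t)$ is nonincreasing in $n$, so is $c_n$, and $\mathcal E=\lim_nc_n=\inf_nc_n$. ∎

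We next remove containment. Let $S$ be the support of $\pi$.

**Assumption 8.** Let $W=W_\rho$, where $d\wedge1\le\rho\le1$.

- **(F1)** The map $(\gamma,x)\mapsto P_\gamma(x,\cdot)$ is weakly continuous.
- **(F2)** For every $n$, $\gamma$ and compact $K$, $\sup_{x\in K}W(P^n_{\gamma'}(x,\cdot),P^n_\gamma(x,\cdot))\to0$ as $\gamma'\to\gamma$.
- **(F3)** For every $\gamma$ and $x$, $W(P_\gamma^n(x,\cdot),\pi)\to0$ as $n\to\infty$.
- **(F4)** Either $S$ has nonempty interior, or $X_0\in S$ almost surely.
- **(F5)** $d_{\mathcal Y}(\Gamma_{t+1},\Gamma_t)\to0$ in probability.

Condition (F3) only asks that each non-adapted chain converge. It is the hypothesis BR use for adaptation that stops at a finite time. Define the *escaping mass*

$$
e=\inf_{L,K}\ \limsup_{t\to\infty}\mathbb P\big((\Gamma_t,X_t)\notin L\times K\big),
$$

where $L\subseteq\mathcal Y$ and $K\subseteq\mathcal X$ range over nonempty compact sets. Then $e=0$ exactly when $(\Gamma_t,X_t)$ is tight.

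**Theorem 9.** *Under Assumption 8,*

$$
\limsup_{t\to\infty}W(\mathcal L(X_t),\pi)\le\mathcal E\le e.\tag{5}
$$

*If in addition $(\Gamma_t)$ is tight, then:*

*(a) $W(\mathcal L(X_t),\pi)\to0$ if and only if $(X_t)$ is tight;*

*(b) if closed bounded subsets of $(\mathcal X,d)$ are compact, both inequalities in (5) are equalities.*

**Remark 10.** For weak convergence, that is, for $\rho=d\wedge1$, condition (F2) is automatic. Indeed, (F1) makes

$$
\hat P((\gamma,x),\cdot)=\delta_\gamma\otimes P_\gamma(x,\cdot)
$$

a Feller kernel on $\mathcal Y\times\mathcal X$. So each $P_\gamma^n(x,\cdot)$ is jointly weakly continuous, and (F2) follows by compactness.

For total variation, it suffices to check (F2) at $n=1$. This is because

$$
W(P^n_{\gamma'}(x,\cdot),P^n_\gamma(x,\cdot))\le\sum_{i<n}\int P^i_\gamma(x,dy)\,W(P_{\gamma'}(y,\cdot),P_\gamma(y,\cdot)),
$$

and the measures $P_\gamma^i(x,\cdot)$, $x\in K$, are tight. The continuity hypotheses of Chotard (2026) give (F1) and (F2) by Scheffé's lemma. On Polish spaces and under (F4), his result is therefore included in the case $e=0$ of Theorem 9.

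The proof uses two lemmas. The first adapts the Baire category argument of Hille et al. (2017) for asymptotically stable Feller operators; see also Liu and Liu (2023). It takes the place of the monotonicity available in total variation.

**Lemma 11.** *Assume (F1) and (F3), and let $S$ have nonempty interior. For every $\gamma$ and compact $K$,*

$$
\omega_n(\gamma):=\sup_{x\in K}W(P_\gamma^n(x,\cdot),\pi)\to0.
$$

*Proof.* Write $P=P_\gamma$ and fix $\epsilon>0$. The sets

$$
F_N=\{x:W(P^n(x,\cdot),\pi)\le\epsilon\text{ for all }n\ge N\}
$$

are closed, by (F1) and the lower semicontinuity of $W$. They cover $\mathcal X$ by (F3). Baire's theorem, applied to the interior of $S$, gives an $N$ and a nonempty open set $U\subseteq F_N\cap S$. In particular, $\pi(U)>0$.

Let $(Y_n)$ be the chain with kernel $P$, and let $\tau=\inf\{n\ge0:Y_n\in U\}$. Put $h_m(x)=\mathbb P_x(\tau>m)$ and $h=\lim_mh_m$. Since (F3) implies weak convergence,

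$$
h(x)\le\limsup_nP^n(x,U^c)\le1-\pi(U).
$$

The Markov property gives $h(x)=\mathbb E_x[h(Y_m);\tau>m]\le(1-\pi(U))h_m(x)$. Letting $m\to\infty$ shows that $h=0$.

We have $h_0=1_{U^c}$ and $h_{m+1}=1_{U^c}Ph_m$, so each $h_m$ is upper semicontinuous. These functions decrease to zero, so $\sup_Kh_m\to0$ by Dini's theorem.

Now let $n\ge m+N$. By the strong Markov property, $P^n(x,\cdot)$ is the mean of the random measure equal to $P^{n-\tau}(Y_\tau,\cdot)$ on $\{\tau\le m\}$ and to $\delta_{Y_n}$ otherwise. Then (2) gives

$$
W(P^n(x,\cdot),\pi)\le\epsilon+h_m(x).
$$

Take the supremum over $K$, and let $n\to\infty$, then $m\to\infty$, then $\epsilon\downarrow0$. ∎

The second lemma gives local diminishing adaptation on the part of the process that has not escaped.

**Lemma 12.** *Assume (F1), (F2) and (F5). Let $A_s=\{(\Gamma_s,X_s)\in L\times K\}$ with $L$ and $K$ compact. For fixed $k\ge0$ and $j\ge1$,*

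$$
\lim_{s\to\infty}\mathbb E\big[1_{A_s}\Delta_{s+k}^{(j)}\big]=0.
$$

*Proof.* Suppose the expectation is at least $c>0$ along a subsequence. There $\mathbb P(A_s)\ge c$, since $W\le1$. Let $\mathbb Q_s=\mathbb P(\cdot\mid A_s)$. Under $\mathbb Q_s$, relation (1) holds from time $s$ on. Moreover, for fixed $i$, the increment $d_{\mathcal Y}(\Gamma_{s+i+1},\Gamma_{s+i})$ tends to zero in $\mathbb Q_s$-probability.

By compactness, pass to a further subsequence along which $(\Gamma_s,X_s)$ converges in law under $\mathbb Q_s$. If $(\Gamma_{s+i},X_{s+i})$ converges in law, so does $(\Gamma_{s+i+1},X_{s+i})$. Since $\hat P$ is Feller, so does $(\Gamma_{s+i+1},X_{s+i+1})$. By induction, $(\Gamma_{s+k},X_{s+k})$ converges in law and is therefore tight.

For compact $L'$ and $K'$, condition (F2), the triangle inequality and the compactness of $L'$ give

$$
\lim_{\delta\downarrow0}\ \sup\big\{W(P^j_{\gamma'}(x,\cdot),P^j_\gamma(x,\cdot)):\gamma\in L',\ x\in K',\ d_{\mathcal Y}(\gamma',\gamma)\le\delta\big\}=0.
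$$

So the bounded variable $\Delta_{s+k}^{(j)}$ tends to zero in $\mathbb Q_s$-probability, a contradiction. ∎

*Proof of Theorem 9.* We first reduce to the case where $S$ has nonempty interior. Conditions (F1) and (F3) imply $\pi P_\gamma=\pi$. The lower semicontinuous function $P_\gamma(\cdot,S^c)$ then has $\pi$-integral zero, so it vanishes on $S$. If $X_0\in S$ almost surely, the process stays in $S$. We may then replace $\mathcal X$ by $S$ without changing $\mathcal E$ or $e$.

Fix compact $L$ and $K$, with $A_s$ and $\omega_n$ as in the lemmas. By (F2), each $\omega_n$ is continuous. Lemma 11 gives no uniformity in $\gamma$, so we average over a limit law of the parameter.

Choose $t_1<t_2<\cdots$ with $t_j\ge j$ and $a_j(t_j)\ge\mathcal E-1/j$. By monotonicity,

$$
\liminf_{j\to\infty}a_n(t_j)\ge\mathcal E\quad\text{for every }n.\tag{6}
$$

Let $\Gamma_t^L$ be the last of $\Gamma_0,\dots,\Gamma_t$ that lies in $L$, or a fixed point of $L$ if there is none. After passing to a subsequence, which preserves (6), $\Gamma^L_{t_j}$ converges in law to a probability measure $m$ on $L$. This measure does not depend on $n$.

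Fix $n$ and put $s=t_j-n$. Lemma 7 and the triangle inequality give

$$
a_n(t_j)\le\mathbb P(A_s^c)+\mathbb E[1_{A_s}\omega_n(\Gamma_s)]+\sum_{k=0}^{n-1}\mathbb E\big[1_{A_s}\Delta_{s+k}^{(n-k)}\big].
$$

The sum tends to zero by Lemma 12. On $A_s$ we have

$$
d_{\mathcal Y}(\Gamma_s,\Gamma_{t_j}^L)\le\sum_{u=s}^{t_j-1}d_{\mathcal Y}(\Gamma_{u+1},\Gamma_u),
$$

and the right side tends to zero in probability. Since $\omega_n$ is uniformly continuous on $L$, the middle term is at most $\mathbb E\,\omega_n(\Gamma^L_{t_j})+o(1)$. With (6), this yields

$$
\mathcal E\le\limsup_{t\to\infty}\mathbb P(A_t^c)+\int\omega_n\,dm.
$$

The integral vanishes as $n\to\infty$, by Lemma 11 and dominated convergence. Taking the infimum over $L$ and $K$ proves (5).

Now let $(\Gamma_t)$ be tight, so that $e=\inf_K\limsup_t\mathbb P(X_t\notin K)$. Part (a) follows from (5) and Prokhorov's theorem.

For (b), let $K$ be compact. The set $K'=\{x:d(x,K)\le1\}$ is compact, and $d(\cdot,K)\wedge1$ is $1$-Lipschitz for $\rho$. Testing against this function gives

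$$
W(\mathcal L(X_t),\pi)\ge\mathbb P(X_t\notin K')-\pi(K^c).
$$

Hence $\limsup_tW(\mathcal L(X_t),\pi)\ge e-\pi(K^c)$, and $\pi(K^c)$ can be made arbitrarily small. ∎

The escaping mass can be positive, as in the transient adaptive Gibbs sampler of Łatuszyński et al. (2013). The next example shows that (F4) cannot be dropped, even on compact spaces.

**Example 13.** Let $\mathcal X=\mathbb Z\cup\{\infty\}$ and $\mathcal Y=\{2,3,\dots\}\cup\{\infty\}$ be one-point compactifications, and let $\rho=d\wedge1$. Define maps $T_k$ that fix $\infty$ and send $j$ to $j+1$, except that for finite $k$,

$$
T_k(k-1)=k+1,\qquad T_k(k)=-k.
$$

These maps are jointly continuous, because $|T_k(j)|\ge|j|-1$ and $T_k(j)=j+1$ for $k>j+1$. The point $k$ has no preimage under $T_k$, so every orbit tends to $\infty$. Thus (F1)–(F3) hold with $\pi=\delta_\infty$.

Start at $0$. For $k=2,3,\dots$ in turn, use $T_\infty$ until the state reaches $k$, and then use $T_k$ once. Then $\Gamma_t\to\infty$, so (F5) holds, and $e=0$. But $X_t=0$ infinitely often.

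## 6 A weak law of large numbers

Convergence of the marginals cannot by itself give a law of large numbers, as the identity kernel started from $\pi$ shows. This contradicts Theorem 13 of BR as printed. Conditional convergence does suffice. The next result therefore supplies a proof of their Corollary 14 under (4), and needs no second moments for convergence in probability.

**Theorem 14.** *Suppose $\mathcal E=0$ for $W=W_{\rho,p}$. For every Borel $\rho$-Lipschitz function $\varphi\in L^1(\pi)$,*

$$
\frac1m\sum_{t=1}^m\varphi(X_t)\to\pi(\varphi)
$$

*in probability. If $\varphi$ is bounded, the convergence holds in $L^2$.*

*Proof.* Normalize the Lipschitz constant to be at most $1$. First let $|\varphi|\le B$ and $\pi(\varphi)=0$. For $s\le t-n$,

$$
|\mathbb E[\varphi(X_s)\varphi(X_t)]|\le B\,\mathbb E\big|\mathbb E[\varphi(X_t)\mid\mathcal H_{t-n}]\big|\le B\,a_n(t).
$$

Given $\epsilon>0$, choose $n$ and $T$ with $a_n(t)\le\epsilon$ for $t\ge T$. All but $O(m)$ pairs in $\{1,\dots,m\}^2$ satisfy $|s-t|\ge n$ and $s\vee t\ge T$. The second moment of the average therefore has upper limit at most $B\epsilon$.

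In general, truncate $\varphi$ at $\pm M$. The truncation error $g_M=(|\varphi|-M)\vee0$ is $1$-Lipschitz, so

$$
\mathbb Eg_M(X_t)\le\pi(g_M)+W(\mathcal L(X_t),\pi).
$$

Discard finitely many initial terms, which vanish almost surely in the average. The averaged truncation error then has $L^1$ norm with upper limit at most $\pi(g_M)$. Let $M\to\infty$. ∎

## 7 Examples and applications

### 7.1 Example: adaptive auto-regressive process

**Proposition 15.** *In Example 2, let $X_0$ be deterministic and let $|\Gamma_{t+1}-\Gamma_t|\to0$ in probability. Then $\mathcal E=0$ for $W=W_{|\cdot|,p}$ and every $p\ge1$.*

*Proof.* The variable $|\xi|$ has all moments by Fernique's theorem. Minkowski's inequality gives $\||X_{t+1}|\|_r\le\gamma^*\||X_t|\|_r+\||\xi|\|_r$, so $(|X_t|)$ is bounded in every $L^r$.

The measure $P_\gamma^n(x,\cdot)$ is the law of $\gamma^nx+\sqrt{1-\gamma^{2n}}\,\xi$. Coupling with a common $\xi$ gives

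$$
\Delta_t^{(n)}\le C_{n,p}|\Gamma_{t+1}-\Gamma_t|(1+|X_t|),\qquad W(P^n_\gamma(x,\cdot),\pi)\le(\gamma^*)^n\big(|x|+\||\xi|\|_p\big).
$$

The first bound and the Cauchy–Schwarz inequality give local diminishing adaptation. The second gives $c_n\to0$. Apply Theorem 6. ∎

This covers adaptation at every step, for which (4) fails.

### 7.2 Example: adaptive Gibbs directions

**Proposition 16.** *In Example 3, let $f$ be continuous with $f(x)\le C(1+|x|)^{-2}$, and let $\mathcal Y$ be a compact set of invertible matrices. If $\Gamma_{t+1}-\Gamma_t\to0$ in probability, then*

$$
\limsup_{t\to\infty}W_{|\cdot|\wedge1}(\mathcal L(X_t),\pi)=\lim_{R\to\infty}\limsup_{t\to\infty}\mathbb P(|X_t|>R).
$$

*Proof.* Dominated convergence gives (F1), and Remark 10 then gives (F2). Condition (F4) holds because $f>0$.

For (F3), use the columns of $\gamma$ as coordinates. Then $P_\gamma$ is a random-scan Gibbs kernel, which preserves $\pi$. Given a scan in which every coordinate has been updated, the state has a positive density. The chain is therefore $\pi$-irreducible and aperiodic. Such a chain converges in total variation from $\pi$-almost every point (Roberts and Rosenthal, 2004, Theorem 4). The $\pi$-singular part of $P^n_\gamma(x,\cdot)$ has mass at most $q(1-1/q)^n$, so convergence holds from every point. Apply Theorem 9(b). ∎

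## 8 Connections to drift and contraction conditions

Section 8 of BR verifies containment from three simultaneous conditions: drift, local contraction and smallness. Under Assumption 8, drift alone is enough.

**Corollary 17.** *Let Assumption 8 hold with $(\Gamma_t)$ tight. Suppose $V:\mathcal X\to[0,\infty)$ has compact sublevel sets and $P_\gamma V\le\lambda V+b$ for all $\gamma$, where $\lambda\in[0,1)$ and $b\in[0,\infty)$. Then $\mathcal E=0$.*

*Proof.* Iterating the drift inequality gives $\mathbb E[V(X_t);V(X_0)\le R]\le R+b/(1-\lambda)$. So $(X_t)$ is tight, and Theorem 9 applies. ∎

Under simultaneous contraction, Lemma 7 also gives a rate, which BR list as a question for future work. Rates in total variation appear in Andrieu and Atchadé (2007) and Brown and Rosenthal (2024b). The upper bound below is elementary. The new point is that its logarithm cannot be removed.

**Theorem 18.** *Let $W=W_\rho$ with $\rho\le1$, let $r\in(0,1)$, and let $a>0$. Suppose that $\pi P_\gamma=\pi$ and $W(P_\gamma(x,\cdot),P_\gamma(y,\cdot))\le r\rho(x,y)$ for all $\gamma,x,y$. Suppose also that, almost surely,*

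$$
\sup_xW(P_{\Gamma_{t+1}}(x,\cdot),P_{\Gamma_t}(x,\cdot))\le(t+1)^{-a}\quad\text{for all }t.
$$

*Then $W(\mathcal L(X_t),\pi)=O(t^{-a}\log t)$. For every $a>0$, there is such a process with $r=1/2$ and*

$$
\limsup_{t\to\infty}\frac{t^a}{\log t}\,W(\mathcal L(X_t),\pi)>0.
$$

*Proof.* By (2), each $P_\gamma$ contracts $W$ by the factor $r$. Hence $W(P^n_\gamma(x,\cdot),\pi)\le r^n$. Also $\Delta_s^{(j+1)}\le(s+1)^{-a}+r\Delta_s^{(j)}$, so $\Delta_s^{(j)}\le(s+1)^{-a}/(1-r)$. Lemma 7 now gives

$$
W(\mathcal L(X_t),\pi)\le r^n+\frac{n(t-n+1)^{-a}}{1-r}.
$$

Taking $n=\lceil a\log t/\log(1/r)\rceil$ proves the upper bound.

For the lower bound, let $\mathcal X=\mathcal Y=\mathbb R/\mathbb Z$ with the arc metric $\rho$, and let $\pi$ be uniform. Let $P_\gamma(x,\cdot)$ be uniform on the two solutions $y$ of $2y=x+\gamma$. Then $\pi$ is invariant, and matching solutions gives

$$
W(P_\gamma(x,\cdot),P_{\gamma'}(x',\cdot))\le\tfrac12\big(\rho(x,x')+\rho(\gamma,\gamma')\big).
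$$

Put $b_n=\sum_{j=1}^nj2^{j-1}=(n-1)2^n+1$. For $t=2^k$, let $n$ be least with $b_n\ge t^a$. Then $n\sim a\log_2t$, so the windows $(t-n,t]$ are disjoint for large $k$. Use only these large $k$, and keep the parameter constant outside their windows. Inside a window, set $\Gamma_{t-n+j}=\Gamma_{t-n}+j\theta$. Iterating $2X_s=X_{s-1}+\Gamma_s$ gives

$$
2^nX_t=X_{t-n}+(2^n-1)\Gamma_{t-n}+b_n\theta\pmod1.
$$

Choose an $\mathcal H_{t-n}$-measurable real $\theta$ with $|\theta|\le1/(2b_n)\le t^{-a}$ that makes the right side zero. This respects the required bound on the adaptation, and it forces $X_t$ onto the grid of mesh $2^{-n}$.

The distance to this grid is $1$-Lipschitz and has $\pi$-mean $2^{-n}/4$. Since $b_{n-1}<t^a$,

$$
W(\mathcal L(X_t),\pi)\ge\frac{2^{-n}}4\ge\frac{n-2}{8t^a}.\qquad∎
$$

## 9 Concluding remarks

For weakly continuous kernels with tight parameters and vanishing increments, checking convergence reduces to checking the fixed kernels and the tightness of the states. For arbitrary kernels, Theorem 6 identifies the exact containment condition for conditional convergence.

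Several limitations remain. Theorem 9 does not establish tightness, which must still be verified for each algorithm. It need not apply to Metropolis kernels with discontinuous target densities, although Theorem 6 requires no continuity. When the parameters are not tight, (5) is only an upper bound. Faster adaptation can then compensate for slower mixing, as in Fort et al. (2011), and an exact error formula in that regime is left open.
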